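\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}[thm]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Ae}{A^e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cotor}{\mathrm{Cotor}}
\newcommand{\cotens}{\mathbin{\Box}}

\begin{document}

\begin{center}
   {\large \bf
   A short proof of Abrams' cotensor product theorem \\
   for Frobenius algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
A theorem of Abrams identifies the cotensor product $M \cotens N$ of
two modules over a Frobenius algebra $A$ with the space of bimodule
maps from a certain submodule $D \subseteq A \otimes A$ to $N \otimes
M$. We prove it by giving a formula for the map attached to an element
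of $M \cotens N$. Checking the formula takes one line, and needs
neither the dual coalgebra, nor the Nakayama automorphism, nor any
knowledge of the structure of $D$.

Short proofs of the underlying facts about the coproduct and its
comodules are included, and the descriptions of Cotor by Ext and by
Hochschild cohomology are deduced.

\smallskip
\noindent
Keywords: Frobenius algebra, bimodule, cotensor product, Cotor
\end{abstract}

\section{Introduction}

The cotensor product $M \cotens N$ of comodules and its derived
functors $\Cotor^*(M,N)$ come from the work of Eilenberg and Moore on
the homology of fibrations \cite{EM}. Abrams \cite{Abr} studied them
over a Frobenius algebra $A$. Such an algebra has a coproduct $\delta$,
with counit $\epsilon$, which is a bimodule map, and its comodules are
the same as its modules. His main theorem \cite[theorem 4.5]{Abr} says
that, for a right module $M$ and a left module $N$,
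\[
   M \cotens N \ \cong \ \Hom_{\Ae}(D, N \otimes M),
\]
where $D$ is the sub-bimodule of $A \otimes A$ generated by the flip $t$
of $\delta(1)$.

The difficulty is to show that each element $z$ of the cotensor
product satisfies all the relations that $t$ satisfies in $D$. The
argument in the arXiv version of \cite{Abr} passes over this point: it
lets $t$ be sent to an arbitrary element of $N \otimes M$, although $t$
is not a free generator when $\dim A > 1$.

The closest later work, and the shortest complete route to the theorem
known to us, is that of Abrams and Weibel \cite[proposition 3.1]{AW}.
Computing with dual bases, they show that the cotensor product over the
dual coalgebra $A^*$ of a finite dimensional algebra is given by
$\Hom_{\Ae}(A,-)$. They do not discuss $D$. To reach it from their
result for a general Frobenius algebra, one must still transport the
comodules to $A^*$, determine how the Nakayama automorphism twists the
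resulting actions, and identify $D$ with the matching twist of $A$.

The proof given here (theorem \ref{th:main}) uses neither their result
nor these three steps. We never determine the relations of $t$.
Instead we take the linear map
\[
   x \otimes y \ \longmapsto \ \epsilon(y)\, xz ,
\]
which is defined on all of $A \otimes A$, so that there is no question
of its being well defined. The cotensor condition says at once that it
sends $atb$ to $azb$. Its restriction to $D$ is therefore the required
bimodule map. We have not found this argument in the literature. The
device of stating the cotensor condition for an arbitrary bimodule is
taken from \cite{AW}.

Sections \ref{sec:FA} and \ref{sec:comod} make the paper self-contained
by proving the two other theorems of \cite{Abr}, numbered 2.1 and 3.3
there. We claim no new idea in these sections. The construction of
$\delta$ and the proof of its coassociativity are essentially those of
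Caenepeel, Ion and Militaru \cite{CIM}. They also observed that the
comparison of modules with comodules is an instance of the classical
duality between algebras and coalgebras \cite[\S 2.1]{Sw}, and we write
that argument out. See \cite{Str, BG} for categorical treatments. The
two corollaries on Cotor come at the end of section
\ref{sec:cotensor}.

\medskip
\noindent
{\bf Notation and Conventions}

Throughout, $A$ is a finite dimensional unital algebra over a field $K$,
and $\otimes$ means $\otimes_K$. Modules and comodules may have any
dimension. We identify $A$-bimodules with left modules over $\Ae = A
\otimes A^{\mathrm{op}}$. If $N$ is a left module and $M$ a right
module, then $N \otimes M$ is a bimodule by $a(n \otimes m)b = an \otimes
mb$; this applies in particular to $A \otimes A$. The flip of two
tensor factors is written $T$. Numbered references to \cite{Abr} and
\cite{AW} are to the arXiv versions.

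\section{Frobenius Algebras and their Coproducts}
   \label{sec:FA}

Given a linear form $\epsilon$ on $A$ and a vector space $V$, define
$w[b] \in V$, for $w \in V \otimes A$ and $b \in A$, by linear extension
of
\[
   (v \otimes a)[b] := \epsilon(ab)\, v .
\]
Recall that $A$ is a {\bf Frobenius algebra} if there is an isomorphism
of left modules $\lambda \colon A \to A^*$, where $(b \cdot \zeta)(a) =
\zeta(ab)$. Putting $\epsilon := \lambda(1)$, we then have
$\lambda(b)(a) = \epsilon(ab)$. Since $\lambda$ is bijective and $A$ is
finite dimensional,
\begin{equation}
   \label{eq:bij}
   V \otimes A \longrightarrow \Hom_K(A,V), \quad
   w \longmapsto (b \mapsto w[b]), \quad \text{is bijective.}
\end{equation}

\begin{thm}
   \label{th:coproduct}
The algebra $A$ is Frobenius exactly when some bimodule map $\delta
\colon A \to A \otimes A$ is a coassociative coproduct with a counit.
For a given $\lambda$, there is a unique such $\delta$ with counit
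$\lambda(1)$.
\end{thm}

\begin{proof}
Let $A$ be Frobenius, and use (\ref{eq:bij}) to define $\delta$ by
\begin{equation}
   \label{eq:delta}
   \delta(a)[b] = ab .
\end{equation}
Then $(c\,\delta(a)\,d)[b] = c\,(\delta(a)[db]) = cadb = \delta(cad)[b]$,
so $\delta$ is a bimodule map. Setting $b = 1$ in (\ref{eq:delta})
gives $(\id \otimes \epsilon)\delta(a) = a$. Applying $\epsilon$ to
(\ref{eq:delta}) shows that $a' := (\epsilon \otimes \id)\delta(a)$
satisfies $\epsilon(a'b) = \epsilon(ab)$ for all $b$, so $a' = a$.
Finally, write $\delta(1) = \sum_i e_i \otimes f_i$. By the bimodule
property, both $(\delta \otimes \id)\delta(a)$ and $(\id \otimes
\delta)\delta(a)$ equal $\sum_{i,j} ae_i \otimes f_ie_j \otimes f_j$.

Conversely, let $\delta$ be a bimodule map with counit $\epsilon$. Then
$\delta(a)[b] = (\id \otimes \epsilon)\delta(ab) = ab$, which proves the
uniqueness. Taking $a = 1$ shows that the left module map $A \to A^*$,
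$b \mapsto b \cdot \epsilon$, is injective. It is bijective by
dimension.
\end{proof}

From now on $A$ is Frobenius, with $\epsilon$ and $\delta$ as above; by
uniqueness, $\delta$ is the coproduct used in \cite{Abr}. We keep the
notation $\delta(1) = \sum_i e_i \otimes f_i$, in which the bimodule and
counit properties read
\begin{gather}
   \delta(a) = \sum_i ae_i \otimes f_i = \sum_i e_i \otimes f_ia ,
      \label{eq:central} \\
   \sum_i \epsilon(f_ib)\, e_i = b = \sum_i \epsilon(be_i)\, f_i .
      \label{eq:counit}
\end{gather}

\section{Actions and Coactions}
   \label{sec:comod}

\begin{thm}
   \label{th:modcomod}
Right (left) $A$-modules and right (left) $A$-comodules form isomorphic
categories. The coactions corresponding to a right module $M$ and a
left module $N$ are
\begin{equation}
   \label{eq:coactions}
   \rho_M(m) = \sum_i me_i \otimes f_i , \qquad
   \rho_N(n) = \sum_i e_i \otimes f_in .
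\end{equation}
\end{thm}

\begin{proof}
Let $M$ be a vector space. By (\ref{eq:bij}), the rule $m \cdot b =
\rho(m)[b]$ is a bijection between linear maps $\rho \colon M \to M
\otimes A$ and bilinear maps $M \times A \to M$. It satisfies
\begin{align*}
   (\id \otimes \epsilon)\rho(m) &= m \cdot 1 , \\
   \bigl((\rho \otimes \id)\rho(m)\bigr)[a][b] &= (m \cdot a) \cdot b , \\
   \bigl((\id \otimes \delta)\rho(m)\bigr)[a][b] &= m \cdot (ab) ,
\end{align*}
the last by (\ref{eq:delta}). So, by (\ref{eq:bij}), $\rho$ is counital
and coassociative exactly when the corresponding action is unital and
associative. For a linear map $g \colon M \to M'$ we have
$((g \otimes \id)\rho(m))[b] = g(m \cdot b)$ and $\rho'(g(m))[b] = g(m)
\cdot b$, so the two notions of morphism agree. The formula for
$\rho_M$ holds because $(\sum_i me_i \otimes f_i)[b] = mb$ by
(\ref{eq:counit}). For left modules, apply all this to
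$A^{\mathrm{op}}$ with the coproduct $T\delta$.
\end{proof}

\section{The Cotensor Product}
   \label{sec:cotensor}

For a right module $M$ and a left module $N$, the {\bf cotensor
product} $M \cotens N$ is the kernel of
\[
   \rho_M \otimes \id - \id \otimes \rho_N \colon \
   M \otimes N \longrightarrow M \otimes A \otimes N .
\]
For any bimodule $B$, let $\Box(B)$ be the space of those $z \in B$ for
which
\begin{equation}
   \label{eq:box}
   \sum_i ze_i \otimes f_i \ = \ \sum_i f_iz \otimes e_i
   \qquad \text{in } B \otimes A .
\end{equation}
Substituting (\ref{eq:coactions}) and reordering $m \otimes a \otimes n$
as $(n \otimes m) \otimes a$, we see that $T$ identifies $M \cotens N$
with $\Box(N \otimes M)$.

\begin{definition}
Put $t := T\delta(1) = \sum_i f_i \otimes e_i$, and let $D \subseteq A
\otimes A$ be the span of the elements $atb$ with $a, b \in A$. Put
$\pi := \id \otimes \epsilon \colon A \otimes A \to A$.
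\end{definition}

As in \cite{Abr}, we call $A$ {\bf symmetric} if $\epsilon(ab) =
\epsilon(ba)$ for all $a, b$. The next proposition is needed only for
corollary \ref{cor:hoch}.

\begin{prop}
   \label{pr:symm}
When $A$ is symmetric, $\delta$ is a bimodule isomorphism of $A$ onto
$D$.
\end{prop}

\begin{proof}
By symmetry and (\ref{eq:counit}), $t[b] = \sum_i \epsilon(be_i)f_i = b
= \delta(1)[b]$. Hence $t = \delta(1)$ and $D = \delta(A)$. The map
$\delta$ is injective because $\pi\delta = \id$.
\end{proof}

\begin{thm}
   \label{th:main}
Let $A$ be any Frobenius algebra. For every bimodule $B$, the map $h
\mapsto h(t)$ is a natural isomorphism $\Hom_{\Ae}(D,B) \to \Box(B)$,
whose inverse sends $z$ to the map $d \mapsto \pi(d)z$. In particular,
for every right module $M$ and left module $N$,
\[
   M \cotens N \ \cong \ \Hom_{\Ae}(D, N \otimes M) .
\]
\end{thm}

\begin{proof}
For $M = N = A$ both coactions are $\delta$, by (\ref{eq:central}), so
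coassociativity gives $\delta(1) \in A \cotens A$. Thus $t$ satisfies
(\ref{eq:box}), and both sides lie in the subspace $D \otimes A$ of $(A
\otimes A) \otimes A$. Applying $h \otimes \id$ shows that $h(t) \in
\Box(B)$ for every bimodule map $h \colon D \to B$. Since $t$ generates
$D$, the element $h(t)$ determines $h$.

Now let $z \in \Box(B)$ and $a, b \in A$. Then
\begin{equation}
   \label{eq:key}
   \pi(atb)\,z
   \ = \ \sum_i \epsilon(e_ib)\, af_iz
   \ = \ \sum_i \epsilon(f_ib)\, aze_i
   \ = \ azb .
\end{equation}
The middle equality is (\ref{eq:box}) under the map $x \otimes c \mapsto
\epsilon(cb)\,ax$, and the last is (\ref{eq:counit}). So the linear map
$d \mapsto \pi(d)z$ sends each spanning element $atb$ of $D$ to $azb$.
It is therefore a bimodule map $D \to B$ taking $t$ to $z$.
\end{proof}

The structure of $D$ now comes out as a consequence. Taking $z = t$ in
(\ref{eq:key}) gives $d = \pi(d)t$ for all $d \in D$, and $\pi(at) = a$
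by (\ref{eq:counit}). Hence $D$ is a free left $A$-module with basis
$t$. In particular $\dim D = \dim A$, so $D$ is not free over $\Ae$ when
$\dim A > 1$.

The proof also applies over any commutative ring $K$, provided $A$ is
given with a counital bimodule map $\delta$ and the coactions are
defined by (\ref{eq:coactions}). The field was used in it only to regard
$D \otimes A$ as a subspace of $A \otimes A \otimes A$, and in general
(\ref{eq:counit}) shows that $A$ is projective, hence flat, over $K$.

\medskip

We return to a field $K$. Following \cite{EM}, $\Cotor^*_A(M,N)$ is the
cohomology of the total complex of $I^* \cotens J^*$, where $M \to I^*$
and $N \to J^*$ are injective resolutions of comodules. In \cite{Abr}
the functor $\Box$ is instead derived in the single variable $N \otimes
M$. The corollaries hold for both definitions. The argument comparing
the two is due to Abrams and Weibel \cite[\S\S 3, 5]{AW}.

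\begin{cor}
   \label{cor:ext}
For any Frobenius algebra $A$,
\[
   \Cotor^*_A(M,N) \ \cong \ \Ext^*_{\Ae}(D, N \otimes M) .
\]
\end{cor}

\begin{proof}
By theorem \ref{th:main}, the right derived functors of $\Box$ on
bimodules are $\Ext^*_{\Ae}(D,-)$. This settles the second definition.

For the first, theorem \ref{th:main} gives $I^* \cotens J^* \cong
\Hom_{\Ae}(D, J^* \otimes I^*)$. As $K$ is a field, the total complex of
$J^* \otimes I^*$ resolves $N \otimes M$, so it remains to see that each
$J^q \otimes I^p$ is an injective bimodule. By theorem
\ref{th:modcomod}, $J^q$ and $I^p$ are injective modules. They are
therefore summands of the coinduced modules $\Hom_K(A,J^q)$ and
$\Hom_K(A,I^p)$, in which they embed. Since $A$ is finite dimensional,
$J^q \otimes I^p$ is then a summand of
\[
   \Hom_K(A,J^q) \otimes \Hom_K(A,I^p)
   \ \cong \ \Hom_K(\Ae, J^q \otimes I^p) .
\]
This bimodule is injective, because it represents the exact functor
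$\Hom_K(-, J^q \otimes I^p)$.
\end{proof}

\begin{cor}
   \label{cor:hoch}
For symmetric $A$, the Cotor groups are Hochschild cohomology groups:
\[
   \Cotor^*_A(M,N) \ \cong \ H^*(A, N \otimes M) .
\]
\end{cor}

\begin{proof}
Combine corollary \ref{cor:ext} with proposition \ref{pr:symm} and the
standard identification $H^*(A,-) = \Ext^*_{\Ae}(A,-)$ for algebras over
a field \cite[\S 9.1]{Wei}.
\end{proof}

\end{document}
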